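\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tail}{\overline\Pi}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{L\'evy Processes Conditioned to Stay Above a Convex Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
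We show that every L\'evy process $X$ can be conditioned to stay above every convex curve $g$ that starts below it. Nothing is assumed about moments, tails or the growth of $g$. The limit exists when the conditioning lasts until an exponential time of vanishing rate. The same limit is obtained at deterministic times $t$ whenever $\PP(X_t\ge g(t))$ is not exponentially small.

The conditioned process is a Doob transform. It stays finite if $\int_1^\infty \PP(X_t\ge g(t))\,dt/t$ diverges, and otherwise jumps to $+\infty$ at a time with an explicit law. Convexity cannot be replaced by monotonicity. Applied to inverse local times, the results construct Markov processes with a concave constraint on their local time, without regular variation.
\end{abstract}

\section{Introduction}

We construct a L\'evy process conditioned to stay for ever above a convex curve $g$. The process is arbitrary, and no relation is imposed between its growth and that of $g$.

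For a horizontal boundary such a theory is classical. The Wiener--Hopf factorisation supplies the renewal function of the ladder heights, and conditioning until an exponential time of vanishing rate yields the corresponding Doob transform \cite{B93,CD}; see \cite{BD} for random walks. For a curved boundary there is no comparably explicit factorisation, and the limit theorems known to us all need some form of regular variation. They fall into two groups.

The first group concerns oscillating processes. Boundaries that are negligible on the scale of the process are compared with a horizontal one in \cite{GN,AKS,WD,DSW}. In particular, \cite{DSW} treats all such boundaries for asymptotically stable walks. Square-root boundaries are treated under moment conditions in \cite{GP,DSTW}, and \cite{DSTW} constructs a space-time harmonic function for them.

The second group concerns a Markov process whose local time $L$ must satisfy $L_u\le f(u)$, so that the inverse local time must stay above $f^{-1}$. Benjamini and Berestycki \cite{BB} posed this problem for Brownian motion. Kolb and Savov \cite{KS} constructed the limit when $f(u)$ is smaller than $\sqrt u$ by a sufficient power of $\log u$, and raised the problem of treating general L\'evy processes. Barker \cite{Ba}, whose paper is our starting point, extended their results to a class of Markov processes. In the recurrent regime he requires a regularly varying tail of index in $(-1,0)$, and again a logarithmic gap. Both proofs show that a single large jump meets the constraint.

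\paragraph{Main Result} For every L\'evy process $X$ and every continuous convex $g$ with $g(0)<0$, the conditioned process exists. It is a Doob transform by a limit of ratios of survival probabilities. It reaches $+\infty$ in finite time if
\begin{equation}\label{I}
I(g):=\int_1^\infty \PP(X_t\ge g(t))\,\frac{dt}{t}
\end{equation}
is finite, and it stays finite otherwise.

In this generality we have no asymptotic formula for the survival probability, so we compare starting points directly. The event of staying above a convex curve depends only on the convex minorant of the path, whose faces form a Poisson process \cite{PU,GM}. We take two independent conditioned copies and find a scale at which their short faces can be exchanged. The exchange is in the spirit of the two-copy proof of uniqueness of Gibbs measures in \cite{vdB}. The estimate that permits it uses the chain-counting idea from the Littlewood--Offord problem \cite{E}.

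Section \ref{defs} introduces faces and scales. Section \ref{results} states the results and Section \ref{proofs} proves them, using two key lemmas established in Sections \ref{exchangeproof} and \ref{fixedproof}. The auxiliary lemmas are proved in Section \ref{aux}.

\section{Key Definitions}\label{defs}

Throughout, $X$ is a real L\'evy process started from $0$, with Gaussian coefficient $a^2$ and L\'evy measure $\Pi$, not both zero. Its natural filtration is $(\FF_s)$, and $Z_s:=(s,X_s)$ takes values in $\HH:=[0,\infty)\times\RR$. We write $e_q$ for an independent exponential time of rate $q$. The letters $C,c$ denote positive absolute constants, which may change from line to line.

\begin{definition}[Regions and Configurations]
A \emph{region} is a closed convex set $D\subseteq\HH$ with $D+(0,y)\subseteq D$ for all $y\ge0$. A \emph{configuration} $\eta$ is a countable collection of \emph{faces} $w=(\ell,\xi)\in(0,\infty)\times\RR$, and $\ell$ is the \emph{length} of $w$. The \emph{size} of $\eta$ is $\sum_{w\in\eta}(\ell+|\xi|)$. When it is finite, $\Sigma(\eta)=(\ell(\eta),\xi(\eta))$ is the sum of the faces. We put
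\[
D_\eta:=\{z\in\HH: z+\Sigma(J)\in D\text{ for every finite }J\subseteq\eta\},
\]
where $J=\emptyset$ is allowed. This is again a region, it shrinks as $\eta$ grows, and $D_{\eta\cup\zeta}=(D_\eta)_\zeta$.
\end{definition}

For $t>0$, let $\ell_1$ be uniform on $(0,t)$, let $\ell_2$ be uniform on $(0,t-\ell_1)$, and so on. Given these lengths, let the $\xi_n$ be independent with the laws of $X_{\ell_n}$. Write $\mathbf P_t$ for the law of the configuration $\{(\ell_n,\xi_n)\}$, and set
\[
\mu(d\ell,d\xi):=\ell^{-1}d\ell\;\PP(X_\ell\in d\xi).
\]
The next result is due to Pitman and Uribe Bravo \cite{PU} for diffuse marginals. The general case is \cite[Theorem 11 and Proposition 4, arXiv numbering]{GM}.

\begin{theorem}\label{faces}
Under $\mathbf P_t$ the configuration has finite size. Arranged by increasing slope, its faces form the graph of a function distributed as the convex minorant of $X$ on $[0,t]$. The mixture $\int_0^\infty qe^{-qt}\mathbf P_t\,dt$ is the law of a Poisson process $\Xi_q$ of intensity $e^{-q\ell}\mu$.
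\end{theorem}

We write $\zeta^R$ for a Poisson process of intensity $\ind_{\{\ell\le R\}}\mu$. We often use the Mecke formula \cite[Theorem 4.1]{LP}: if $\Xi$ is Poisson with intensity $\lambda$ and $\Gamma\ge0$, then $\EE\sum_{w\in\Xi}\Gamma(w,\Xi\setminus w)=\int\EE\,\Gamma(w,\Xi)\,\lambda(dw)$.

\begin{definition}[Natural Scale]
Following Pruitt \cite{Pr}, we measure fluctuations by
\[
H(x):=a^2x^{-2}+\int(1\wedge y^2x^{-2})\,\Pi(dy).
\]
This function is positive, continuous and non-increasing, and it tends to $0$. For $r\ge r_*:=1\vee H(1)^{-1}$, let $\sigma_r$ be the least $x\ge1$ with $rH(x)=1$. Let $m_r$ be the mean of $X_1$ after all jumps of modulus greater than $\sigma_r$ are removed. Put
\[
\|(\ell,\xi)\|_r:=\max\Big\{\frac{|\ell|}{r},\frac{|\xi-m_r\ell|}{\sigma_r}\Big\},\qquad B(r):=\{v\in\HH:\|v\|_r\le2\}.
\]
For a region $D$, let $\partial_rD$ be the set of $w\in D$ such that $w+v\notin D$ for some $v\in\RR^2$ with $\|v\|_r\le3$.
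\end{definition}

\section{Statements of Main Results}\label{results}

Let $G:=\{(s,x)\in\HH:x\ge g(s)\}$. For $z\in\HH$ define
\begin{gather*}
\OO^z_t:=\{z+Z_u\in G\text{ for all }u\le t\},\qquad \Phi_z(t):=\int_0^t\PP(\OO^z_u)\,du,\\
U_q(z):=\int_0^\infty e^{-qu}\PP(\OO_u^z)\,du,\qquad h_q(z):=\frac{U_q(z)}{U_q(0)}=\frac{\PP(\OO^z_{e_q})}{\PP(\OO^0_{e_q})}.
\end{gather*}
When $z=0$ we write $\OO_t$ and $\Phi$, as in \cite{KS,Ba}.

\subsection{Regularity Conditions}

The following assumption is in force everywhere except in Proposition \ref{counter}.

\begin{assumption}\label{A}
The function $g:[0,\infty)\to\RR$ is continuous and convex, and $\PP(\OO_t)>0$ for some $t>0$. The last requirement is automatic if $g(0)<0$.
\end{assumption}

Exponential horizons need nothing more. For deterministic horizons we let $t\to\infty$ through any set of times along which
\begin{equation}\label{S}
\log\PP(X_t\ge g(t))=o(t).\tag{S}
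\end{equation}

\begin{theorem}\label{ratio}
For every $z=(s,x)\in\HH$, the limit $h(z):=\lim_{q\to0}h_q(z)$ exists and is finite. There is an absolute constant $\kappa>0$ such that $h_q(z)=(1+O(q^\kappa))h(z)$ as $q\to0$, uniformly in $g$ for fixed $X$ and $z$. Under \eqref{S}, moreover,
\begin{equation}\label{fixedratio}
\lim_{t\to\infty}\frac{\PP(\OO^z_{t-s})}{\PP(\OO_t)}=h(z).
\end{equation}
\end{theorem}

\begin{remark}
If $I(g)=\infty$, then \eqref{S} holds on $\{t:\PP(X_t\ge g(t))\ge1/t\}$, and the other times contribute at most $1$ to $I(g)$. Condition \eqref{S} cannot simply be deleted. For Brownian motion with negative drift above a horizontal line, deterministic horizons give a three-dimensional Bessel process \cite{MS}, whereas exponential horizons give the process of Theorem \ref{finite}.
\end{remark}

Some restriction on the shape of $g$ is also needed.

\begin{proposition}\label{counter}
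There are an integer-valued compound Poisson subordinator $X$ and a non-decreasing $g$, vanishing on $[0,1)$, such that $\PP(X_{1/2}=0\mid\OO_{e_q})$ has no limit as $q\to0$.
\end{proposition}

\subsection{Results in the $I(g)<\infty$ Case}

\begin{proposition}\label{test}
$\Phi(\infty)<\infty$ if and only if $I(g)<\infty$.
\end{proposition}

For random walks, upper bounds of this kind come from an identity of Mogul'skii and Pecherskii \cite{MP}; see the discussion in \cite{WD}.

Suppose that $I(g)<\infty$, and define a law $\QQ$ as follows. Sample $\mathfrak C$ with density $\PP(\OO_u)/\Phi(\infty)$. Given $\mathfrak C=u$, run $X$ under $\PP(\cdot\mid\OO_u)$ before time $u$, and set it equal to $+\infty$ from then on. This is the description found in \cite{KS,Ba} for the subordinators considered there.

\begin{theorem}\label{finite}
If $I(g)<\infty$, then $h(z)=\Phi_z(\infty)/\Phi(\infty)$. Under \eqref{S}, for all $s>0$ and $y\in\RR$, uniformly in $A\in\FF_s$,
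\[
\PP(A,\,X_s\le y\mid\OO_t)\to\EE[h(Z_s);A,\,X_s\le y,\,\OO_s]=\QQ(A,\,X_s\le y).
\]
Without \eqref{S}, $\PP(A,\,X_s\le y,\,s<e_q\mid\OO_{e_q})$ has the same limit as $q\to0$.
\end{theorem}

\subsection{Results in the $I(g)=\infty$ Case}

\begin{theorem}\label{infinite}
If $I(g)=\infty$, then $h(Z_s)\ind_{\OO_s}$ is a martingale of mean one. Let $\QQ$ be the law on real-valued c\`adl\`ag paths with this density on $\FF_s$. Then $\PP(\cdot\mid\OO_{e_q})\to\QQ$ as $q\to0$, in total variation on each $\FF_s$. Under \eqref{S}, the same holds for $\PP(\cdot\mid\OO_t)$.
\end{theorem}

\subsection{Markov Processes with Constrained Local Time}

Let $M$ be a Markov process as in \cite[Chapter IV]{B96}, started from a regular, recurrent, non-absorbing state $0$. Let $L$ be its continuous local time there, which for a holding point is the time spent at $0$. The inverse local time $X$ is a subordinator, and we write $\tail(x):=\Pi(x,\infty)$. Let $f:[0,\infty)\to(0,\infty)$ be continuous and concave, with $f(T)\to\infty$ and $f(T)=o(T)$. Take $g=f^{-1}$, extended by $0$ on $[0,f(0)]$. Then Assumption \ref{A} holds, and
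\[
\mathcal K_T:=\{L_u\le f(u)\text{ for all }u\le T\}=\OO_{f(T)}.
\]

\begin{corollary}\label{local}
In this setting, $I(g)<\infty$ if and only if $\int_1^\infty f\,d\Pi<\infty$. Let $T\to\infty$ so that $\log\tail(T)=o(f(T))$.
\begin{enumerate}
\item[(i)] If the integral diverges, the law of $M$ given $\mathcal K_T$ converges in total variation on each bounded time interval. The limit visits $0$ at arbitrarily large times.
\item[(ii)] If it converges, $M$ is transient in the limit, in the sense that
\[
\lim_{u\to\infty}\,\sup_{u'>u}\,\limsup_{T\to\infty}\PP(M\text{ visits $0$ during }(u,u')\mid\mathcal K_T)=0.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
The corollary applies to Brownian motion with $f(T)=b\sqrt{1+T}$, $b>0$. It also applies to continuous-time simple random walk on $\mathbb Z^2$, where $\tail(T)\asymp1/\log T$. There a concave $f(T)\sim\log T/(\log\log T)^\gamma$ gives transience exactly when $\gamma>1$. Neither example satisfies the hypotheses of \cite{KS,Ba}. On the other hand, those papers allow some non-concave or very slowly growing $f$, and they study entropic repulsion, which we do not.
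\end{remark}

\section{Proofs of Main Results}\label{proofs}

A path lies above a convex function if and only if its convex minorant does. Every finite sum of faces lies on or above the graph of the minorant, and that graph lies in the closed convex hull of these sums. Theorem \ref{faces} therefore gives
\begin{equation}\label{rep}
\PP(\OO_t^z)=\mathbf P_t(z\in G_\eta),\qquad qU_q(z)=\PP(z\in G_{\Xi_q}).
\end{equation}

Our first key lemma says that ratios of such probabilities hardly depend on the long faces or on distant parts of the region. It is proved in Section \ref{exchangeproof}, and the second key lemma in Section \ref{fixedproof}. Given $r\ge r_*$, we write $r_k:=16^kr$.

\begin{lemma}\label{exchange}
Let $r\ge r_*$ and $K\in\mathbb N$, and let $z,z'\in\HH$ satisfy $\|z\|_r,\|z'\|_r\le1$. Let $D,D'$ be regions with $D\cap B(r_K)=D'\cap B(r_K)$. Let $\Xi,\Xi'$ be Poisson processes whose intensities are at most $\mu$ and agree on $\{\ell\le r_K\}$. Then
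\[
\PP(z'\in D_\Xi)\,\PP(z\in D'_{\Xi'})\ge(1-Ce^{-cK})\,\PP(z\in D_\Xi)\,\PP(z'\in D'_{\Xi'}).
\]
\end{lemma}

\begin{lemma}\label{fixed}
Under \eqref{S}, $\PP(\OO^z_{t-s})/\PP(\OO_t)\to\lim_{q\to0}h_q(z)$ for every $z=(s,x)\in\HH$.
\end{lemma}

We also need two auxiliary lemmas, proved in Section \ref{aux}.

\begin{lemma}\label{scale}
Let $r\ge r_*$.
\begin{enumerate}
\item[(i)] For $r'\ge r$ we have $\|w\|_{r'}\le2\sqrt{r/r'}\,\|w\|_r$.
\item[(ii)] For $R\le r$ we have $\int_{\{\ell\le R\}}(1\wedge\|w\|_r)\,\mu(dw)\le6\sqrt{R/r}$. In particular, $\zeta^R$ has finite size.
\item[(iii)] There are an absolute constant $c_0\in(0,1)$ and $\nu=\nu(X,r)\in[-2,2]$ such that $X^\circ:=(X_r-m_rr)/\sigma_r$ satisfies $\PP(X^\circ\ge\nu+c_0)\ge c_0$ and $\PP(X^\circ\le\nu-c_0)\ge c_0$.
\item[(iv)] For every $R>0$, the event $\{0\in G_{\zeta^R},\ \sum_{w\in\zeta^R}\|w\|_r\le1\}$ has positive probability.
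\end{enumerate}
\end{lemma}

\begin{lemma}\label{tube}
There is an absolute constant $c_1>0$ with the following property. Let $D$ be a region, $z\in\HH$, $r\ge r_*$ and $0<R\le t$. If $y\in[-\infty,\infty)$ and $\PP(X_t\ge y)\ge e^{-c_1t/r}$, then
\[
\int_R^t\PP(z+Z_u\in\partial_rD\mid X_t\ge y)\,\frac{du}u\le C\sqrt{r/R}.
\]
In particular, $\mu\{w:\ell>R,\ z+w\in\partial_rD\}\le C\sqrt{r/R}$.
\end{lemma}

\subsection{Proof of Theorem \ref{ratio}}

By Lemma \ref{scale}(i), we may fix $r$ with $\|z\|_r\le1$. Let $\Xi_q^K$ be Poisson with intensity $\mu$ on $\{\ell\le r_K\}$ and $e^{-q\ell}\mu$ elsewhere. It is the union of $\Xi_q$ and an independent Poisson process of total mass at most $qr_K$. By \eqref{rep}, for every $v\in\HH$,
\begin{equation}\label{sandwich}
e^{-qr_K}qU_q(v)\le\PP(v\in G_{\Xi_q^K})\le qU_q(v).
\end{equation}
Let $q'\le q$ with $qr$ small, and choose $K$ so that $16^K\le(qr)^{-1/2}<16^{K+1}$. Apply Lemma \ref{exchange} to $\Xi^K_q$ and $\Xi^K_{q'}$, with $D=D'=G$ and the points $z,0$ in both orders. This gives
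\[
h_{q'}(z)=\big(1+O(e^{-cK}+qr_K)\big)h_q(z)=\big(1+O((qr)^\kappa)\big)h_q(z),
\]
with absolute constants. The existence of $h$ and the rate follow, and \eqref{fixedratio} is Lemma \ref{fixed}. \qed

\medskip
We record a consequence of this argument, which does not use Lemma \ref{fixed}. Fix a large $K$, a number $R\ge r_K$, and a region $D$ that agrees with $G$ on $B(r_K)$. Compare $(G,\Xi_q^K)$ with $(D,\zeta^R)$ by Lemma \ref{exchange}, and let $q\to0$ using \eqref{sandwich}. We obtain
\begin{equation}\label{locality}
\PP(z\in D_{\zeta^R})=\big(1+O(e^{-cK})\big)\,h(z)\,\PP(0\in D_{\zeta^R}).
\end{equation}

\subsection{Proofs in the $I(g)<\infty$ Case}

\begin{proof}[Proof of Proposition \ref{test}]
The probability that $\Xi_q$ has no face longer than $1$ is $\pi_q=\exp(-\int_1^\infty e^{-q\ell}d\ell/\ell)$, and $\pi_q\asymp q$ as $q\to0$. If $0\in G_{\Xi_q}$, then every face belongs to $G$. Hence $qU_q(0)\le\pi_qe^{I(g)}$.

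Conversely, suppose that $\Xi_q$ has exactly one face longer than $1$, that this face lies in $G\setminus\partial_{r_*}G$, and that the other faces satisfy the event of Lemma \ref{scale}(iv) with $R=1$ and $r=r_*$. Then $0\in G_{\Xi_q}$. That event is preserved by deleting faces, so its probability is at least some $p>0$ not depending on $q$. Thus
\[
qU_q(0)\ge p\,\pi_q\int_{\{\ell>1\}}e^{-q\ell}\,\ind_{\{w\in G\setminus\partial_{r_*}G\}}\,\mu(dw).
\]
By Lemma \ref{tube}, the limit of the integral as $q\to0$ is at least $I(g)-C\sqrt{r_*}$. Since $U_q(0)\to\Phi(\infty)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The formula for $h$ follows from Proposition \ref{test} and monotone convergence. The expression for $\QQ$ then follows from the Markov property. On $\FF_s$, the measures $\PP(\cdot\mid\OO_t)$ and $\PP(\cdot\,,s<e_q\mid\OO_{e_q})$ have densities
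\begin{equation}\label{dens}
\ind_{\OO_s}\frac{\PP(\OO^z_{t-s})}{\PP(\OO_t)}\bigg|_{z=Z_s}\qquad\text{and}\qquad\ind_{\OO_s}e^{-qs}h_q(Z_s).
\end{equation}
Both tend to $\ind_{\OO_s}h(Z_s)$ by Theorem \ref{ratio}. The ratios are non-decreasing in $X_s$, so the convergence is bounded on $\{X_s\le y\}$.
\end{proof}

\subsection{Proofs in the $I(g)=\infty$ Case}

\begin{proof}[Proof of Theorem \ref{infinite}]
Now $U_q(0)\to\infty$, so $\PP(e_q\le s\mid\OO_{e_q})\le s/U_q(0)\to0$. Hence $\EE[h_q(Z_s);\OO_s]\to1$. We must show that no mass is lost in the limit.

\paragraph{Subadditivity} For $y\ge0$ put $V_q(y):=h_q(0,g(0)+y)$, a non-decreasing function. Convexity gives $g(s+u)-g(s)\ge g(u)-g(0)$, and so
\begin{equation}\label{shift}
h_q(s,x)\le V_q(x-g(s)),\qquad (s,x)\in G.
\end{equation}
Let $x,y\ge0$ and $\tau:=\inf\{u:g(0)+x+X_u<g(u)\}$. At time $\tau$, the path started from $g(0)+x+y$ is at most $y$ above the curve. Splitting the integral that defines $U_q$ at $\tau$ and using \eqref{shift}, we get $V_q(x+y)\le V_q(x)+V_q(y)$. Also $b:=\sup_{q\le1}V_q(1)$ is finite by Theorem \ref{ratio}. So $V_q(y)\le b(1+y)$ for $q\le1$.

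\paragraph{Large Jumps} We claim that
\begin{equation}\label{ui}
\lim_{n\to\infty}\limsup_{q\to0}\int_{(n,\infty)}V_q\,d\Pi=0.
\end{equation}
Fix $S>0$, and choose $r$ with $\|(u,g(u))\|_r\le1$ for all $u\le S$. Fix $K$ so that the error in Lemma \ref{exchange} is at most $1/2$. For large $y$, the region $D=G-(0,y)$ contains $B(r_K)$. Comparing it with $D'=\HH$ gives
\[
h_q(u,g(u)+y)\ge\tfrac12V_q(y)\qquad\text{for all }u\le S,\ q>0.
\]
Let $\Delta_n$ be the time of the first jump greater than $n$. For large $n$, the strong Markov property and the compensation formula yield
\[
1\ge\EE\big[e^{-q\Delta_n}h_q(Z_{\Delta_n});\OO_{\Delta_n},\,\Delta_n\le S\big]
\ge\frac{e^{-qS}}2\int_0^S\PP(\OO_u,\Delta_n>u)\,du\int_{(n,\infty)}V_q\,d\Pi.
\]
The left side of \eqref{ui} is therefore at most $2/\Phi(S)$. This tends to $0$ as $S\to\infty$, by Proposition \ref{test}.

\paragraph{Conclusion} Let $X^{(n)}$ be $X$ with its jumps of modulus greater than $n$ removed. The variable $W:=b(1+|g(s)|+|X_s^{(n)}|)$ is integrable. By \eqref{shift} and subadditivity, $h_q(Z_s)$ is at most $W$ plus the sum of $V_q$ over the jumps greater than $n$ in $[0,s]$. Consequently
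\[
\EE[h_q(Z_s);\OO_s]\le\EE[h_q(Z_s)\wedge W;\OO_s]+s\int_{(n,\infty)}V_q\,d\Pi.
\]
Letting $q\to0$ and then $n\to\infty$ gives $\EE[h(Z_s);\OO_s]\ge1$. Fatou's lemma gives the reverse inequality. By Scheff\'e's lemma, the densities \eqref{dens} converge in $L^1$. The densities of $\PP(\cdot\mid\OO_{e_q})$ on $\FF_s$ form a martingale in $s$, and hence so does their $L^1$ limit.
\end{proof}

\subsection{Proof of Corollary \ref{local}}

By Fubini's theorem, $\int_1^\infty f\,d\Pi<\infty$ if and only if $\tail(g(t))$ is integrable at infinity. One large jump gives
\begin{equation}\label{onejump}
\PP(X_t\ge g(t))\ge\tfrac12\min\{1,t\tail(g(t))\}.
\end{equation}
If $I(g)<\infty$, the monotone function $\min\{1/t,\tail(g(t))\}$ is therefore integrable at infinity. It is then $o(1/t)$, so it eventually equals $\tail(g(t))$.

For the converse we use Feller's truncation \cite{F}. Suppose that $\int_1^\infty f\,d\Pi<\infty$. Concavity gives $x/g(t)\le f(x)/t$ for $0<x\le g(t)$. Since $t/g(t)\to0$, dominated convergence shows that $X_t$, with jumps greater than $g(t)$ removed, has mean $o(g(t))$. By Chebyshev's inequality, for large $t$,
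\[
\frac{\PP(X_t\ge g(t))}t\le\tail(g(t))+O(t^{-2})+\frac4{t^2}\int_1^\infty f(x)^2\ind_{\{f(x)\le t\}}\,\Pi(dx).
\]
The right side is integrable at infinity, so $I(g)<\infty$.

By \eqref{onejump}, condition \eqref{S} holds along $t=f(T)$. The first density in \eqref{dens} is also the density of $\PP(\cdot\mid\mathcal K_T)$ on the past of $M$ up to time $X_s$, by the strong Markov property. In case (i) it converges in $L^1$. In the limit every $X_s$ is a finite zero of $M$, and $X_s\ge g(s)\to\infty$. This proves (i).

For (ii), let $S:=\inf\{s:X_s>u\}$. A visit to $0$ during $(u,u')$ forces $X_S\le u'$. For $z=(s,x)\in G$ with $x\le u'$ we have $s\le f(u')$, and $\PP(\OO^z_{t-s})\le\PP(\OO_t^{(0,u')})$ because $X$ and $g$ are non-decreasing. The strong Markov property at $S$ and bounded convergence now bound the $\limsup$ in (ii) by
\[
\EE[h(Z_S);\OO_S]=\frac1{\Phi(\infty)}\int_0^\infty\PP(\OO_v,\,S\le v)\,dv.
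\]
This does not depend on $u'$, and it tends to $0$ as $u\to\infty$. \qed

\subsection{Proof of Proposition \ref{counter}}

Take $X=\sum_na_nN_n$, where the $N_n$ are independent Poisson processes of rates $p_n\le2^{-n}$. Let $t_1=1$, and let $g=k_na_n$ on $[t_n,t_{n+1})$. Here $k_n=t_n$ for odd $n$ and $k_n=nt_n$ for even $n$. Put $E_n:=\{N_n(t_n)=k_n\}$ and $\beta_n:=\PP(E_n)/n$. Given $t_n$, choose in turn:
\begin{itemize}
\item $p_n$ so small that $\PP(N_n(t_n)>k_n)\le\beta_n$, and $t_mp_n\le2^{-n}\beta_m$ for $m<n$;
\item an integer $a_n>k_{n-1}a_{n-1}$ with $\PP(\sum_{m<n}a_mN_m(t_n)\ge a_n)\le\beta_n$, starting from $a_1=1$;
\item an integer $t_{n+1}>t_n$ such that $q_n:=t_{n+1}^{-1/2}$ satisfies $\PP(e_{q_n}\notin[t_n,t_{n+1}))\le\beta_n$.
\end{itemize}
Outside an event of probability at most $4\beta_n=o(\PP(E_n))$,
\[
E_n\cap\{N_n(1)\ge1\}\subseteq\OO_{e_{q_n}}\subseteq E_n.
\]
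Given $E_n$, the $k_n$ jump times of $N_n$ in $[0,t_n]$ are independent and uniform. For even $n$ we thus have $\PP(N_n(1/2)\ge1\mid E_n)\to1$, so $\PP(X_{1/2}=0\mid\OO_{e_{q_n}})\to0$. For odd $n$, $\PP(X_{1/2}=0,\,N_n(1)\ge1\mid E_n)$ stays bounded away from $0$, and so does $\PP(X_{1/2}=0\mid\OO_{e_{q_n}})$. \qed

\section{Proof of Lemma \ref{exchange}}\label{exchangeproof}

Take $\Xi$ and $\Xi'$ independent. Write $|w|_k:=\|w\|_{r_k}$ and $B_k:=B(r_k)$. By Lemma \ref{scale}(i), $|w|_{k+1}\le|w|_k/2$, so the sets $B_k$ increase. Put
\[
A:=\{z\in D_\Xi,\ z'\in D'_{\Xi'}\},\qquad\tilde A:=\{z'\in D_\Xi,\ z\in D'_{\Xi'}\}.
\]
We may suppose that $\PP(A)>0$, and we write $\hat\PP:=\PP(\cdot\mid A)$.

\paragraph{Exchanging Faces at a Cut} Call $k\in\{1,\dots,K\}$ a \emph{cut} if the following hold for $(\Xi,D)$ and also for $(\Xi',D')$:
\begin{enumerate}
\item[(a)] the faces of length at most $r_k$ satisfy $\sum|w|_k\le1$;
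\item[(b)] $\Sigma(J)+B_k\subseteq D$ for every non-empty finite set $J$ of faces longer than $r_k$.
\end{enumerate}
For given $k$, call a face \emph{short} if $\ell\le r_k$ and \emph{long} otherwise. Let $\Theta_k$ exchange the short faces of $\Xi$ with those of $\Xi'$. This map preserves the joint law, and it preserves the property that $k$ is a cut.

Suppose that $k$ is a cut. Adding $z$ or $z'$ to a sum of short faces from one configuration gives a point of $B_k$. There $D$ and $D'$ agree, and sums involving a long face are dealt with by (b). So if $A$ holds before applying $\Theta_k$, then $\tilde A$ holds afterwards.

Next let $j<k$. If $J$ is a finite set of short faces from one configuration, then $\Sigma(J)+B_j\subseteq B_k$. Condition (b) at $j$ is therefore automatic for sets containing a long face. For the other sets it involves only $D\cap B_k=D'\cap B_k$. Thus $\Theta_k$ does not affect whether $j$ is a cut, and it preserves the event that $k$ is the smallest cut. Summing over $k$ gives
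\[
\PP(\tilde A)\ge\PP(A,\text{ there is a cut}).
\]
It remains to prove that $\hat\PP(\text{there is no cut})\le Ce^{-cK}$.

\paragraph{Layers} Divide the faces into the layers
\[
\mathcal L_0:=\{\ell\le r_0\},\qquad\mathcal L_j:=\{r_{j-1}<\ell\le r_j\}\quad(1\le j\le K),\qquad\mathcal L_{K+1}:=\{\ell>r_K\}.
\]
Say that layer $j$ \emph{blocks} $k\in\{1,\dots,K\}$ if, for $(\Xi,D)$ or for $(\Xi',D')$, either
\begin{itemize}
\item $k\ge j$, and the faces in layer $j$ satisfy $\sum|w|_k>2^{-(k-j)-1}$; or
\item $k<j$, and $\Sigma(J)+B_k\not\subseteq D$ for some finite set $J$ of faces whose lowest layer is $j$.
\end{itemize}
An index blocked by no layer is a cut. Let $\rho_j$ be the least non-negative integer such that every $k$ blocked by layer $j$ has $|k-j|<\rho_j$. It is measurable with respect to the $\sigma$-field $\mathcal G_j$ generated by layers $j,\dots,K+1$ of both processes. Let $\mathcal G_{K+2}$ be trivial.

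Condition on $\mathcal G_{j+1}$. Let $\eta$ be the part of $\Xi$ so revealed, and let $\zeta$ be its layer $j$. Under $\hat\PP$, the two processes remain independent. The law of $\zeta$ has a density with respect to its Poisson law proportional to $\psi(\zeta):=\PP(z\in D_{\eta\cup\zeta\cup\Xi_{<j}})$, where only the lower layers $\Xi_{<j}$ are random. Adding a face cannot increase $\psi$, so the Mecke formula gives, for $\Gamma\ge0$,
\begin{equation}\label{mecke1}
\hat\EE\Big[\sum_{w\in\zeta}\Gamma(w,\zeta\setminus w)\,\Big|\,\mathcal G_{j+1}\Big]\le\hat\EE\Big[\int_{\mathcal L_j}\Gamma(w,\zeta)\,\mu(dw)\,\Big|\,\mathcal G_{j+1}\Big].
\end{equation}
For $1\le j\le K$, the same monotonicity shows that $\zeta$ is empty with conditional probability at least $e^{-\mu(\mathcal L_j)}=1/16$. All of this applies to $\Xi'$ too. A layer that is empty in both processes blocks nothing, so
\begin{equation}\label{zero}
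\hat\PP(\rho_j=0\mid\mathcal G_{j+1})\ge2^{-8},\qquad1\le j\le K.
\end{equation}

\paragraph{Blocking Probabilities} Let $k\ge j$, and apply \eqref{mecke1} to $\Gamma=1\wedge|w|_k$. By Lemma \ref{scale}(ii) and Markov's inequality, layer $j$ blocks $k$ with conditional probability at most $C2^{-(k-j)}$.

Let $k<j$, and suppose that layer $j$ of $\Xi$ blocks $k$. Then $w+v\notin D_{\eta\cup\zeta\setminus w}$ for some $w\in\zeta$ and $v\in B_k$. On $A$ we have $z+w\in D_{\eta\cup\zeta\setminus w}$, and $|v-z|_k\le3$. Hence
\begin{equation}\label{pivot}
z+w\in\partial_{r_k}(D_{\eta\cup\zeta\setminus w}).
\end{equation}
Lemma \ref{tube} is uniform over regions. By \eqref{mecke1}, the conditional expected number of such $w$ is therefore at most $C\sqrt{r_k/r_{j-1}}\le C4^{-(j-k)}$. The same holds for $\Xi'$. Summing over $k$, we find
\begin{equation}\label{tails}
\hat\PP(\rho_j>n\mid\mathcal G_{j+1})\le C2^{-n},\qquad0\le j\le K+1.
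\end{equation}

\paragraph{Finding a Cut} Reveal the layers in decreasing order. By \eqref{zero} and \eqref{tails}, we can couple $\rho_1,\dots,\rho_K$ with independent integer-valued variables $\bar\rho_j\ge\rho_j$ such that
\[
\PP(\bar\rho_j>n)=\min\{1-2^{-8},C2^{-n}\},\qquad n\ge0.
\]
Say that $j$ \emph{covers} $k$ if $|k-j|<\bar\rho_j$. The product $\pi:=\prod_{n\in\mathbb Z}\PP(\bar\rho_1\le|n|)$ is a positive absolute constant. Choose $n_0$ with $\EE[2\bar\rho_1;\bar\rho_1>n_0]\le\pi/16$.

The number of $k\in\{1,\dots,K\}$ not covered by any $j$ with $\bar\rho_j\le n_0$ has mean at least $\pi K$. Altering one $\bar\rho_j$ changes it by at most $2n_0$. By the bounded differences inequality, it exceeds $\pi K/2$ except with probability $e^{-cK}$.

The remaining $j$ cover at most $\sum_j2\bar\rho_j\ind_{\{\bar\rho_j>n_0\}}$ indices. By Chernoff's bound, this is at most $\pi K/8$ except with probability $e^{-cK}$. Finally, layers $0$ and $K+1$ block at most $\rho_0+\rho_{K+1}$ indices. By \eqref{tails}, this is at most $\pi K/8$ except with probability $Ce^{-cK}$. Outside these three events there is a cut. \qed

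\section{Proof of Lemma \ref{fixed}}\label{fixedproof}

At a deterministic horizon the total length is fixed, so the faces are no longer Poisson. We set aside one face of macroscopic length and let it absorb changes in the others. Put $F(u,y):=\PP(X_u\ge y)$ for $u>0$, and $F(u,y):=0$ for $u\le0$. The next lemma is proved in Section \ref{aux}.

\begin{lemma}\label{strong}
Suppose that $u_n\to\infty$ and $\log F(u_n,y_n)=o(u_n)$. If $u_n'-u_n$ and $y_n'-y_n$ are bounded, then $F(u_n',y_n')\sim F(u_n,y_n)$.
\end{lemma}

Fix $z=(s,x)$. If $\Phi_z(\infty)=0$, both sides in Lemma \ref{fixed} vanish, so assume that $\Phi_z(\infty)>0$. All estimates for $z$ below apply to $0$ as well. We suppress $t$ in the notation.

\paragraph{Setting Aside One Face} Let $\Lambda:=\int_0^\infty\mathbf P_u\,du$, so that $\Lambda(\ell(\eta)\le u)=u$. By Theorem \ref{faces}, $\Lambda$ is the law of $\Xi_1$ weighted by $e^{\ell(\eta)}$. It therefore satisfies the Mecke formula with intensity $\mu$. For each $R$ it also factorises. The faces of length at most $R$ have the law of $\zeta^R$, and the collection $\theta$ of longer faces is governed independently by a $\sigma$-finite measure $\Lambda^R$. We have
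\begin{equation}\label{mass}
\Lambda^R(\ell(\theta)\le t)\le\frac{t+1}{\PP(\ell(\zeta^R)\le1)}=O(t).
\end{equation}
For $\ell(\eta)<t-s$ define
\[
t_z(\eta):=t-s-\ell(\eta),\qquad y_z(\eta):=\sup_{J\subseteq\eta}\big\{g(t-\ell(\eta\setminus J))-x-\xi(J)\big\},
\]
and $F_z(\eta):=F(t_z(\eta),y_z(\eta))$. Otherwise put $F_z(\eta):=0$. Since $g$ is continuous, the supremum is unchanged if $J$ is restricted to finite sets. So for $w=(t_z(\eta),\xi)$, we have $z\in G_{\eta\cup w}$ exactly when $z\in G_\eta$ and $\xi\ge y_z(\eta)$. Separating the first face in the definition of $\mathbf P_{t-s}$ shows that the measure
\[
N_z(d\eta):=\ind_{\{z\in G_\eta\}}F_z(\eta)\,\Lambda(d\eta)
\]
has total mass $n_z=(t-s)\PP(\OO^z_{t-s})$. We must prove that $n_z/n_0\to h(z)$.

\paragraph{Two Comparisons} Taking $J\supseteq\zeta$ in the supremum gives
\begin{equation}\label{merge}
F_z(\theta\cup\zeta)\le F\big(t_z(\theta)-\ell(\zeta),\,y_z(\theta)-\xi(\zeta)\big)=:Y(\theta,\zeta).
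\end{equation}
Given $\ell(\zeta^R)=u$, the variable $\xi(\zeta^R)$ has the law of $X_u$. Hence
\begin{equation}\label{EY}
\EE\,Y(\theta,\zeta^R)\le F_z(\theta).
\end{equation}
The Mecke formula and \eqref{merge} for a single face give, for $\Gamma\ge0$,
\begin{equation}\label{mecke2}
\int\sum_{w\in\eta}\Gamma(w,\eta\setminus w)\,N_z(d\eta)\le\int N_z(d\eta)\int_0^{t_z(\eta)}\EE\big[\Gamma(Z_u,\eta)\,\big|\,X_{t_z(\eta)}\ge y_z(\eta)\big]\frac{du}u.
\end{equation}

For the second comparison, convexity gives $g(u-d)\le g(u)+d\,|g'(1+)|$ when $d\ge0$ and $u-d\ge1$. So if $\zeta$ has size at most $b$ and $t_z(\theta\cup\zeta)\ge1$, then
\[
-|x|-b\le y_z(\theta\cup\zeta)-y_0(\theta)\le|x|+b+b\,|g'(1+)|.
\]
Put $\eps_t:=t^{-2}F(t,g(t))$, so that $\log\eps_t=o(t)$ by \eqref{S}. Fix $\delta\in(0,1/4)$ and $b>0$. By Lemma \ref{strong},
\begin{equation}\label{flat}
F_z(\theta\cup\zeta)\sim F_0(\theta),
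\end{equation}
uniformly over all $\zeta$ of size at most $b$ and all $\theta$ with $t_0(\theta)\ge\delta t$ such that one side of \eqref{flat} is at least $\eps_t$. Take $\theta=\emptyset$, for which $F_0(\theta)=F(t,g(t))$. Since $\Lambda(z\in G_\eta)=\Phi_z(\infty)>0$, choosing $b$ large gives
\begin{equation}\label{lower}
t^2\eps_t=O(n_z).
\end{equation}

\paragraph{Discarding Bad Configurations} Fix $r$ with $\|z\|_r\le1$, a large $K$, and $R\ge r_K$. Let $\theta$ be the set of faces of $\eta$ longer than $R$. Call $\theta$ \emph{good} if
\begin{enumerate}
\item[(a)] $t_0(\theta)\ge\delta t$;
\item[(b)] $F_0(\theta)\ge\eps_t$;
\item[(c)] $\Sigma(J)+B(r_K)\subseteq G$ for every non-empty $J\subseteq\theta$.
\end{enumerate}
We claim that
\begin{equation}\label{bad}
N_z(\theta\text{ is not good})\le\big(3\delta+C\sqrt{r_K/R}+o(1)\big)n_z.
\end{equation}

It is a standard property of uniform stick-breaking that, given the unordered faces, the first one is a length-biased pick. Using this and then \eqref{mecke2}, for large $t$,
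\[
N_z(t_z(\eta)<\delta t)\le\frac1{t-s}\int\Big(\delta t+\sum_{w\in\eta}\ell\,\ind_{\{\ell<\delta t\}}\Big)N_z(d\eta)\le\frac{2\delta t}{t-s}\,n_z\le3\delta n_z.
\]
This covers every configuration that violates (a).

If (a) holds and (b) fails, then $F_z(\theta)\le2\eps_t$ for large $t$, by \eqref{flat}. By \eqref{mass}--\eqref{EY} and \eqref{lower}, these configurations have weight $O(t\eps_t)=o(n_z)$.

Finally suppose that $z\in G_\eta$ and $t_z(\eta)\ge\delta t$, and that (c) fails. As in \eqref{pivot}, some face $w$ longer than $R$ has $z+w\in\partial_{r_K}(G_{\eta\setminus w})$. Moreover $t_z(\eta\setminus w)\ge\delta t$. Apply \eqref{mecke2} with
\[
\Gamma(w,\eta)=\ind\{\ell>R,\ t_z(\eta)\ge\delta t,\ z+w\in\partial_{r_K}(G_\eta)\}.
\]
For large $t$ we have $\eps_t\ge e^{-c_1\delta t/r_K}$. So where $F_z(\eta)\ge\eps_t$, Lemma \ref{tube} bounds the inner integral by $C\sqrt{r_K/R}$. The remaining $\eta$ have $N_z$-weight at most $t\eps_t$, and for them the inner integral is at most $\log t$. By \eqref{lower} they contribute $o(n_z)$. This proves \eqref{bad}.

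\paragraph{Good Configurations} We next show that, uniformly over good $\theta$,
\begin{equation}\label{good}
\EE\big[F_z(\theta\cup\zeta^R);\,z\in G_{\theta\cup\zeta^R}\big]=F_0(\theta)\big(\PP(z\in G_{\theta\cup\zeta^R})+o(1)\big).
\end{equation}
Let $A_b$ be the event that $\zeta^R$ has size at most $b$. On $A_b$ we use \eqref{flat}. On this event we also have $Y(\theta,\zeta^R)\sim F_z(\theta)\sim F_0(\theta)$, by Lemma \ref{strong}. So \eqref{merge} and \eqref{EY} give
\[
\EE[F_z(\theta\cup\zeta^R);A_b^c]\le F_z(\theta)-\EE[Y(\theta,\zeta^R);A_b]=F_0(\theta)\big(\PP(A_b^c)+o(1)\big).
\]
Letting $b\to\infty$ proves \eqref{good}.

By (c), the region $G_\theta$ agrees with $G$ on $B(r_K)$, so \eqref{locality} applies with $D=G_\theta$. By (c) and Lemma \ref{scale}(iv), $\PP(0\in G_{\theta\cup\zeta^R})$ is bounded away from $0$, uniformly in $t$ and in good $\theta$. Integrating \eqref{good} against $\Lambda^R$, for $z$ and for $0$, we obtain
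\[
N_z(\theta\text{ is good})=\big((1+O(e^{-cK}))h(z)+o(1)\big)\,N_0(\theta\text{ is good}).
\]
Combine this with \eqref{bad}. Letting $t\to\infty$, then $\delta\to0$ and $R\to\infty$, and finally $K\to\infty$, gives $n_z/n_0\to h(z)$. \qed

\section{Proofs of Auxiliary Lemmas}\label{aux}

\begin{proof}[Proof of Lemma \ref{scale}]
(i) Since $x^2H(x)$ is non-decreasing, $\sigma_r/\sigma_{r'}\le\sqrt{r/r'}$. By the Cauchy--Schwarz inequality,
\[
\frac{|m_{r'}-m_r|}{\sigma_{r'}}\le\int_{\sigma_r<|y|\le\sigma_{r'}}\frac{|y|}{\sigma_{r'}}\,\Pi(dy)\le\sqrt{H(\sigma_r)H(\sigma_{r'})}=\frac1{\sqrt{rr'}}.
\]
Now use $|\xi-m_{r'}\ell|\le(\sigma_r+r|m_{r'}-m_r|)\|w\|_r$ and $|\ell|\le r\|w\|_r$.

(ii) Write $(X_u-m_ru)/\sigma_r=Y_u+Y_u'$, where $Y'$ collects the jumps of modulus greater than $1$. The processes $Y$ and $Y'$ are independent. For some $v\in[0,1]$, $Y_u$ is centred with variance $vu/r$, and $Y'$ jumps at rate $(1-v)/r$. For $u\le r$ this gives
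\[
\EE[1\wedge\|Z_u\|_r]\le u/r+\sqrt{u/r}+u/r\le3\sqrt{u/r}.
\]
Integrate against $du/u$.

(iii) Suppose that $v\ge1/2$. Since $\EE Y_r^4\le v+3v^2\le4$, H\"older's inequality gives $\EE Y_r^+=\EE Y_r^-\ge1/12$. By the Paley--Zygmund inequality, $\PP(\pm Y_r\ge1/24)\ge c$. As $\PP(Y_r'=0)\ge1/e$, we may take $\nu=0$.

Suppose that $v<1/2$. By symmetry we may assume that $Y'$ has positive jumps at rate at least $1/(4r)$. A median $y_0$ of $Y_r$ satisfies $|y_0|\le1$. Considering no jump or one positive jump of $Y'$, we get $\PP(X^\circ\le y_0)\ge1/(2e)$ and $\PP(X^\circ\ge y_0+1)\ge1/(8e)$. Take $\nu=y_0+1/2$.

(iv) By Assumption \ref{A} and \eqref{rep}, $p:=\PP(0\in G_{\Xi_1})>0$. Let $\zeta$ consist of the faces of $\Xi_1$ of length at most $\delta<R$. Then $\PP(0\in G_\zeta)\ge p$. By (ii), $\PP(\sum_{w\in\zeta}\|w\|_r>1)<p$ for small $\delta$. Finally, $\zeta^R$ is the union of $\zeta$ and an independent Poisson process of finite mass, which is empty with positive probability.
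\end{proof}

\begin{proof}[Proof of Lemma \ref{tube}]
Take $c_1:=c_0^2/8$, and write $\PP':=\PP(\cdot\mid X_t\ge y)$. By summation over dyadic intervals, it suffices to show that for all $R\le t$,
\begin{equation}\label{occupation}
\int_0^R\PP'(z+Z_u\in\partial_rD)\,du\le C\sqrt{rR}.
\end{equation}
This is trivial unless $R>4r$ and $D\ne\emptyset$.

With $\nu$ from Lemma \ref{scale}(iii), use the coordinates $\big(\ell/r,\ (\xi-m_r\ell)/\sigma_r-\nu\ell/r\big)$. Call a vector $(1,x)$ \emph{rising} if $x\ge c_0$ and \emph{falling} if $x\le-c_0$. Under $\PP$, an increment of $Z$ over time $r$ is of each type with probability at least $c_0$.

The region $D$ is an intersection of half-planes $\{\alpha\cdot w-\beta\ge0\}$ with $\alpha_2\ge0$ and $|\alpha_1|+\alpha_2=1$. Let $\varphi_+(w)$ be the infimum of $\alpha\cdot w-\beta$ over those with $\alpha_1\ge0$, and let $\varphi_-(w)$ be the infimum over the others. A vector with $\|v\|_r\le3$ has both coordinates at most $9$ in modulus, so
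\[
\partial_rD\subseteq\{0\le\varphi_+\le9\}\cup\{0\le\varphi_-\le9\}.
\]
Adding a rising vector increases $\varphi_+$ by at least $c_0$. Adding a falling vector decreases $\varphi_-$ by at least $c_0$. If either family of half-planes is empty, the corresponding set is empty and can be ignored.

Fix $s\in[0,r)$, and put $n:=\lfloor(R-s)/r\rfloor$ and $N:=\lfloor(t-s)/r\rfloor\ge t/(2r)$. Under $\PP'$, the vectors $v_i:=Z_{s+ir}-Z_{s+(i-1)r}$, $i\le N$, are exchangeable given $Z_s$. By Hoeffding's inequality, the $\PP'$-probability that fewer than $c_0N/2$ of them are rising is at most $e^{-c_0^2N/2+c_1t/r}\le C/n$. Given their number, the number of rising vectors among $v_1,\dots,v_n$ is hypergeometric. The same holds for falling vectors. By Chebyshev's inequality, outside an event of $\PP'$-probability $C/n$, at least $c_0n/4$ of $v_1,\dots,v_n$ are of each type.

Independently of $X$, let $p$ be uniform on $(0,1)$, and given $p$ let $\epsilon_1,\dots,\epsilon_n$ be independent Bernoulli$(p)$ variables. Their sum is uniform on $\{0,\dots,n\}$. With $W:=z+Z_s+\sum_{i\le n}\epsilon_iv_i$, exchangeability gives
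\begin{equation}\label{average}
\frac1{n+1}\sum_{k=0}^n\PP'(z+Z_{s+kr}\in\partial_rD)=\PP'(W\in\partial_rD).
\end{equation}
Condition on $X$, on $p$, and on the $\epsilon_i$ for which $v_i$ is not rising. The selected rising vectors can be generated by ordering all rising vectors at random and taking an initial segment of independent binomial length. For each ordering, at most $1+9/c_0$ lengths give $\varphi_+(W)\in[0,9]$. Off the exceptional event, this has conditional probability at most $C/\sqrt{np(1-p)}$. The same argument with falling vectors applies to $\varphi_-$.

Integrating over $p$, we see that \eqref{average} is at most $C/\sqrt n$. Integrating over $s$ gives \eqref{occupation}. The last assertion of the lemma is the case $y=-\infty$, $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{strong}]
The argument is of the kind used for strong ratio limit theorems since Chung and Erd\H{o}s \cite{CE}. Let $b$ bound the two differences. There are $d_0\ge b+1$, $x_0\in\RR$ and $p>0$ such that
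\begin{equation}\label{core}
\PP(X_d\ge x_0+b)\ge p\quad\text{and}\quad\PP(X_d\le x_0-b)\ge p\qquad\text{whenever }|d-d_0|\le b.
\end{equation}
Indeed, choose $x_1<x_2$ with $\PP(X_1\le x_1)>0$ and $\PP(X_1\ge x_2)>0$. Since $\sup_{u\le2b}|X_u|$ is finite, we may take $d_0=k+b$ and $x_0=k(x_1+x_2)/2$ for a large integer $k$.

Let $|d-d_0|\le b$, $|x-x_0|\le b$ and $E_n:=\{X_{u_n}\ge y_n\}$. Given $E_n$, the first $\lfloor u_n/d\rfloor$ increments of duration $d$ are exchangeable. Applying Hoeffding's inequality to the fraction of them that lie in a Borel set $A$, we get for every $\eps>0$
\[
|\PP(X_d\in A\mid E_n)-\PP(X_d\in A)|\le\eps+2e^{-2\eps^2\lfloor u_n/d\rfloor}/\PP(E_n)=\eps+o(1).
\]
Since $F$ is monotone in its second argument,
\[
\frac{\PP(X_d\le x\mid E_n)}{\PP(X_d\le x)}\le\frac{F(u_n-d,y_n-x)}{F(u_n,y_n)}\le\frac{\PP(X_d\ge x\mid E_n)}{\PP(X_d\ge x)}.
\]
By \eqref{core}, the middle ratio tends to $1$, uniformly in $d$ and $x$. In particular $F(u_n-d_0,y_n-x_0)\sim F(u_n,y_n)$.

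By \eqref{core} again, $F(u_n',y_n')\ge pF(u_n-d_0,y_n-x_0)$. So the primed sequence satisfies the hypothesis as well. Applying the conclusion to it with $d=d_0+u_n'-u_n$ and $x=x_0+y_n'-y_n$ gives $F(u_n-d_0,y_n-x_0)\sim F(u_n',y_n')$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} Aurzada, F., Kramm, T., and Savov, M. First passage times of L\'evy processes over a one-sided moving boundary. \emph{Markov Process. Related Fields}, 21:1--38, 2015.

\bibitem{Ba} Barker, A. Transience and recurrence of Markov processes with constrained local time. arXiv:1806.05965, 2018.

\bibitem{BB} Benjamini, I. and Berestycki, N. An integral test for the transience of a Brownian path with limited local time. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 47:539--558, 2011.

\bibitem{vdB} van den Berg, J. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.}, 152:161--166, 1993.

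\bibitem{B93} Bertoin, J. Splitting at the infimum and excursions in half-lines for random walks and L\'evy processes. \emph{Stochastic Process. Appl.}, 47:17--35, 1993.

\bibitem{B96} Bertoin, J. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BD} Bertoin, J. and Doney, R. On conditioning a random walk to stay nonnegative. \emph{Ann. Probab.}, 22:2152--2167, 1994.

\bibitem{CD} Chaumont, L. and Doney, R. On L\'evy processes conditioned to stay positive. \emph{Electron. J. Probab.}, 10:948--961, 2005.

\bibitem{CE} Chung, K. L. and Erd\H{o}s, P. Probability limit theorems assuming only the first moment I. \emph{Mem. Amer. Math. Soc.}, 6, 1951.

\bibitem{DSTW} Denisov, D., Sakhanenko, A., Terveer, S., and Wachtel, V. Random walks with square-root boundaries: the case of exact boundaries $g(t)=c\sqrt{t+b}-a$. arXiv:2501.04554, 2025.

\bibitem{DSW} Denisov, D., Sakhanenko, A., and Wachtel, V. First-passage times over moving boundaries for asymptotically stable walks. arXiv:1801.04136, 2018.

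\bibitem{E} Erd\H{o}s, P. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{F} Feller, W. A limit theorem for random variables with infinite moments. \emph{Amer. J. Math.}, 68:257--262, 1946.

\bibitem{GM} Gonz\'alez C\'azares, J. and Mijatovi\'c, A. Convex minorants and the fluctuation theory of L\'evy processes. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 19, 2022. arXiv:2105.15060.

\bibitem{GN} Greenwood, P. and Novikov, A. One-sided boundary crossing for processes with independent increments. \emph{Theory Probab. Appl.}, 31:221--232, 1987.

\bibitem{GP} Greenwood, P. and Perkins, E. A conditioned limit theorem for random walk and Brownian local time on square root boundaries. \emph{Ann. Probab.}, 11:227--261, 1983.

\bibitem{KS} Kolb, M. and Savov, M. Transience and recurrence of a Brownian path with limited local time. \emph{Ann. Probab.}, 44:4083--4132, 2016.

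\bibitem{LP} Last, G. and Penrose, M. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{MS} Mart\'inez, S. and San Mart\'in, J. Quasi-stationary distributions for a Brownian motion with drift and associated limit laws. \emph{J. Appl. Probab.}, 31:911--920, 1994.

\bibitem{MP} Mogul'skii, A. and Pecherskii, E. Time of first entry into a region with curved boundary. \emph{Siberian Math. J.}, 19, 1978.

\bibitem{PU} Pitman, J. and Uribe Bravo, G. The convex minorant of a L\'evy process. \emph{Ann. Probab.}, 40:1636--1674, 2012.

\bibitem{Pr} Pruitt, W. The growth of random walks and L\'evy processes. \emph{Ann. Probab.}, 9:948--956, 1981.

\bibitem{WD} Wachtel, V. and Denisov, D. An exact asymptotics for the moment of crossing a curved boundary by an asymptotically stable random walk. \emph{Theory Probab. Appl.}, 60:481--500, 2016.

\end{thebibliography}
\end{document}
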